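\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of H\"older regularity in degenerate drift-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
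We give a short, self-contained proof of Black's theorem that bounded nonnegative weak solutions of
\[
\big(\Phi^{-1}(w)\big)_t=\Delta w+\nabla\cdot\big(a(x,t)\Phi^{-1}(w)\big)+b\big(x,t,\Phi^{-1}(w)\big)
\]
are H\"older continuous if $\Phi$ is convex, $s\Phi''(s)\le C\Phi'(s)$ near zero, and $a$ and $b$ have subcritical integrability. A normalization of the nonlinearity removes the distinction between a degenerate and a nondegenerate regime. After it, one energy inequality, one De Giorgi iteration and Poincar\'e's inequality suffice. Regularity up to the boundary under flux conditions, and up to the initial time, follows from the interior estimate by extending the solution. This also covers Lipschitz domains and arbitrary continuous boundary fluxes.
\end{abstract}

\section{Introduction}\label{sec1}

The density $u$ of cells which follow a chemical signal $c$ while avoiding crowded regions is often described by a Keller--Segel equation with degenerate diffusion, such as
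\[
u_t=\Delta u^m-\nabla\cdot(u\nabla c),\qquad m>1.
\]
Its solutions are in general not classical, and H\"older continuity is the usual starting point for studying their uniqueness or their support (see \cite{Hassan,Black26} for recent examples).

For the porous medium equation, H\"older estimates follow from the intrinsic scaling method of DiBenedetto and Friedman (\cite{DF}), or from expansion of positivity (\cite{Liao}). External forces were studied in \cite{Mizuno}, drifts in Lebesgue spaces in \cite{KZ,HZ}, and diffusivities comparable to a power in \cite{HM}. Black (\cite{Black}) observed that the structure conditions of the widely used theorem in \cite{PV} accommodate the example above only for $m\le3$. He proved a result for general convex nonlinearities which has no such restriction and holds up to the boundary. The purpose of this paper is to prove his result by a much shorter argument.\smallskip

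\textbf{The setting.}
Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain, $T>0$ and $\Omega_T:=\Omega\times(0,T]$. We consider
\begin{equation}\label{eq:main}
u_t=\Delta w+\nabla\cdot\big(a(x,t)u\big)+b(x,t,u),\qquad w=\Phi(u),\qquad\text{in }\Omega_T,
\end{equation}
under the hypotheses of \cite{Black}. The function $\Phi\in C^0([0,\infty))\cap C^2((0,\infty))$ is convex, and there are $C_\Phi>0$ and $s_0\in(0,1]$ such that
\begin{equation}\label{eq:phi}
\Phi(0)=0,\qquad \Phi'>0\ \text{ on }(0,\infty),\qquad s\Phi''(s)\le C_\Phi\Phi'(s)\ \text{ for }s\in(0,s_0].
\end{equation}
The measurable functions $a$ and $b$ satisfy
\begin{equation}\label{eq:ab}
a\in L^{2q_1}\big((0,T);L^{2q_2}(\Omega;\R^N)\big),\qquad
|b(x,t,\xi)|\le\hat b(x,t),\qquad \hat b\in L^{q_1}\big((0,T);L^{q_2}(\Omega)\big),
\end{equation}
where
\begin{equation}\label{eq:kappa}
q_1,q_2>1\quad\text{and}\quad\frac2{q_1}+\frac N{q_2}=2-N\kappa\quad\text{for some }\kappa\in(0,\tfrac2N).
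\end{equation}
Throughout we write $\beta:=\Phi^{-1}$ and $u:=\beta(w)$.\smallskip

\textbf{Details on the approach.}
We keep the classical outline of reducing the oscillation in nested cylinders. Four changes remove most of the work needed to carry it out in \cite{Black}.

i) \emph{There is only one regime.} If $\mu-\omega\le w\le\mu$ in a cylinder, we map $[\mu-\omega,\mu]$ onto $[0,1]$ and stretch time by the chord slope $\beta(\mu)/\mu$. The resulting nonlinearity $\gamma$ satisfies
\[
\gamma(1)-\gamma(0)\le1\qquad\text{and}\qquad\tfrac1m\le\gamma'(s)\le\tfrac1s
\]
with a fixed $m$, however close the interval is to the degeneracy. Thus all estimates are proved in the unit cylinder, without reference to $\Phi$. Radii and oscillation bounds are geometric sequences fixed in advance. A single induction replaces the two iterations, of four cases each, in \cite[Section~4.3]{Black}.

ii) \emph{Drift and source become a weight.} We measure level sets with a weight which contains the lower order terms. De Giorgi's iteration then involves one sequence instead of a coupled pair, and it is carried out only once.

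iii) \emph{The logarithmic estimate keeps its gradient term.} We obtain this estimate from the same energy inequality as the truncation estimate, and $\Phi''$ does not enter. Poincar\'e's inequality then gives the measure estimate for the second alternative directly. This replaces the selection of a time slice, the propagation in time, and the isoperimetric argument over dyadic levels in \cite[Section~4.2]{Black}.

iv) \emph{Boundary points become interior points.} We reflect the solution across the lateral boundary and continue it to negative times. Nothing has to be proved a second time near the parabolic boundary.

The ingredients have a long history. Lemma~\ref{lem:DG} is the iteration of De Giorgi (\cite{DG}; see \cite{LSU} for parabolic equations with data in mixed Lebesgue spaces). The two alternatives and the solution-dependent time scale come from \cite{DF}. Combining a logarithm with Poincar\'e's inequality is due to Nash, Moser and Kruzhkov (\cite{Nash,Moser,Kruzhkov}; see also \cite{GI}), and the product form of Lemma~\ref{lem:log} resembles the intermediate value lemma in \cite{Guerand}. The time derivative is handled as in \cite{AL}. Oscillation lemmas which are uniform over rescaled nonlinearities are used in \cite{dPQR}, where degenerate and nondegenerate points are treated separately. Working with $w$, viewing $au$ as a given field and estimating chords of $\beta$ by concavity all occur in \cite{HZ,Black}. Our contribution is the reduction described in i)--iv). Beyond basic Sobolev calculus, we import only the two inequalities \eqref{eq:GN} and \eqref{eq:Poin}.\smallskip

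\textbf{Main results.}
The following notion includes the weak solutions of \cite[Definition~1.1]{Black}.

\begin{definition}\label{def:sol}
A nonnegative function $w\in L^\infty(\Omega_T)\cap L^2_{loc}\big((0,T);W^{1,2}_{loc}(\Omega)\big)$ is a bounded weak solution of \eqref{eq:main} if \eqref{eq:main} holds in the sense of distributions in $\Omega\times(0,T)$.
\end{definition}

Below, $m=m(\Phi,M)\ge1$ is the number from Lemma~\ref{lem:beta}. If $\Phi$ is a power, $m$ can be taken to be its exponent. The first result is \cite[Theorem~1.3]{Black}, with an exponent that does not depend on the size of $a$ and $\hat b$.

\begin{theorem}\label{theo:1}
Assume \eqref{eq:phi}--\eqref{eq:kappa} and let $M>0$. There is $\alpha=\alpha(N,\kappa,m)\in(0,1)$ such that every bounded weak solution $w\le M$ of \eqref{eq:main} has a representative which, for each compact $\Sigma\subset\Omega_T$, satisfies
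\begin{equation}\label{eq:holder}
\big|w(x_0,t_0)-w(x_1,t_1)\big|\le C\big(|x_0-x_1|+|t_0-t_1|^{\frac12}\big)^\alpha
\end{equation}
for all $(x_0,t_0),(x_1,t_1)\in\Sigma$. Here $C$ depends only on $N,\Phi,M,q_1,q_2$, the norms of $a$ and $\hat b$ in \eqref{eq:ab}, and the distance of $\Sigma$ from the parabolic boundary of $\Omega_T$.
\end{theorem}

Next let $\partial\Omega$ be Lipschitz with outer normal $\nu$. Given $g\in C^0(\partial\Omega\times[0,T]\times\R)$ and a nonnegative $w_0\in C^{\alpha_0}(\overline\Omega)$, $\alpha_0\in(0,1)$, we impose
\begin{equation}\label{eq:bc}
(\nabla w+au)\cdot\nu=g(x,t,u)\ \text{ on }\partial\Omega\times(0,T),\qquad w(\cdot,0)=w_0\ \text{ in }\Omega.
\end{equation}
Again we ask for less than \cite[Definition~1.7]{Black} does.

\begin{definition}\label{def:solbc}
A nonnegative function $w\in L^\infty(\Omega_T)\cap L^2\big((0,T);W^{1,2}(\Omega)\big)$ is a bounded weak solution of \eqref{eq:main}, \eqref{eq:bc} if
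\begin{equation}\label{eq:weakbc}
\int_0^T\!\!\int_\Omega\Big((\nabla w+au)\cdot\nabla\Psi-u\Psi_t-b(\cdot,\cdot,u)\Psi\Big)
=\int_\Omega\beta(w_0)\Psi(\cdot,0)+\int_0^T\!\!\int_{\partial\Omega}g(\cdot,\cdot,u)\Psi
\end{equation}
for all Lipschitz functions $\Psi$ on $\overline\Omega\times[0,T]$ with $\Psi(\cdot,T)=0$. On $\partial\Omega$, $u$ means $\beta$ applied to the trace of $w$.
\end{definition}

\begin{theorem}\label{theo:2}
Assume \eqref{eq:phi}--\eqref{eq:kappa}, let $\Omega$, $g$ and $w_0$ be as above and let $M>0$. Every bounded weak solution $w\le M$ of \eqref{eq:main}, \eqref{eq:bc} has a representative satisfying \eqref{eq:holder} on all of $\overline\Omega\times[0,T]$. The exponent $\alpha\in(0,1)$ depends only on $N,\kappa,m,\alpha_0$ and the Lipschitz constant of the local graphs describing $\partial\Omega$. The constant $C$ depends only on $\Omega,\Phi,M,q_1,q_2,\alpha_0$, the norms of $a,\hat b,w_0$, and the maximum of $|g|$ on $\partial\Omega\times[0,T]\times[0,\beta(M)]$.

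Suppose in addition that for $\xi\in[0,\beta(M)]$ and a.e.\ $t$, the function $g(\cdot,t,\xi)$ is the trace of some $\hat g(\cdot,t,\xi)\in W^{1,1}(\Omega)$ with
\begin{equation}\label{eq:g}
|\hat g|\le Mg_0,\qquad|\partial_{x_i}\hat g|\le g_0^2\quad(1\le i\le N),\qquad g_0\in L^{2q_1}\big((0,T);L^{2q_2}(\Omega)\big).
\end{equation}
Then the maximum of $|g|$ may be replaced in this list by the norm of $g_0$.
\end{theorem}

\begin{remark}
i) Theorem~\ref{theo:2} contains \cite[Theorem~1.9]{Black}, including the dependence of the constants on $g_0$. A $C^1$ boundary is described by local graphs with Lipschitz constant $1$, and the structure conditions on $g$ used there imply \eqref{eq:g} on the range of $u$. That theorem formally admits $\Phi(0)>0$. This case reduces to ours by subtracting $\Phi(0)$ from $\Phi$, $w$ and $w_0$.

ii) By Lemma~\ref{lem:beta}, $u$ satisfies \eqref{eq:holder} with exponent $\alpha/m$ in both theorems. Hence the additional hypothesis on $\Phi^{-1}$ in \cite[Corollaries~1.5 and~1.10]{Black} is automatically fulfilled.
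\end{remark}

\section{Preliminaries on the nonlinearity and the lower order terms}\label{sec2}

The condition on $\Phi''$ is used only to obtain the first assertion of the next lemma, which is also part of \cite[Lemma~2.1]{Black}.

\begin{lemma}\label{lem:beta}
Given $M>0$, there is $m=m(\Phi,M)\ge1$ such that $s\beta'(s)\ge\beta(s)/m$ for all $s\in(0,M]$. Moreover, $\beta$ is H\"older continuous on $[0,M]$ with exponent $1/m$. If $0<\omega\le\mu\le M$ and $\theta:=\beta(\mu)/\mu$, then
\begin{equation}\label{eq:gammadef}
\gamma(s):=\frac{\beta(\mu-\omega+\omega s)-\beta(\mu-\omega)}{\theta\omega},\qquad s\in[0,1],
\end{equation}
satisfies
\begin{equation}\label{eq:gamma}
\gamma(1)-\gamma(0)\le1\qquad\text{and}\qquad\frac1m\le\gamma'(s)\le\frac1s\quad\text{for all }s\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, the function $s\Phi'(s)-(1+C_\Phi)\Phi(s)$ is nonincreasing on $(0,s_0]$. It tends to $0$ as $s\searrow0$, because $\Phi'$ is positive and nondecreasing. Thus $s\Phi'(s)/\Phi(s)$ is bounded on $(0,s_0]$, and by continuity it is at most some $m\ge1$ on $(0,\beta(M)]$. This is the first assertion.

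It follows that $s^{-1/m}\beta(s)$ is nondecreasing on $(0,M]$. Since $\beta$ is concave with $\beta(0)=0$, it is subadditive, and so
\[
|\beta(s)-\beta(\tilde s)|\le\beta(|s-\tilde s|)\le\beta(M)M^{-1/m}|s-\tilde s|^{1/m}\qquad\text{for }s,\tilde s\in[0,M].
\]
Concavity also gives $\beta(\mu-\omega)\ge\theta(\mu-\omega)$, that is, $\gamma(1)\le1$. Finally, $\gamma$ is concave with $\gamma(0)=0$, whence $s\gamma'(s)\le\gamma(s)\le1$ and $\gamma'(s)\ge\beta'(\mu)/\theta\ge1/m$.
\end{proof}

We write $B_r$ for the open ball of radius $r$ about $0\in\R^N$ and $Q_r:=B_r\times(-r^2,0)$. We will use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|\varphi\|_{L^q(\R^N)}\le C(N,q)\|\nabla\varphi\|_{L^2(\R^N)}^{\vartheta}\|\varphi\|_{L^2(\R^N)}^{1-\vartheta},\qquad\varphi\in W^{1,2}(\R^N),
\end{equation}
valid if $q\in[2,\infty)$ and $\vartheta:=\frac N2-\frac Nq<1$, and Poincar\'e's inequality
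\begin{equation}\label{eq:Poin}
\int_{B_{1/2}}|\varphi-\bar\varphi|\le C(N)\int_{B_{1/2}}|\nabla\varphi|,\qquad\varphi\in W^{1,1}(B_{1/2}),
\end{equation}
where $\bar\varphi$ is the mean of $\varphi$ over $B_{1/2}$.

To measure the lower order terms, fix $\kappa\in(0,\frac2N)$. For functions $\varphi$ and $H\ge0$ on $\R^N\times\R$ put
\[
\En(\varphi):=\esssup_{t\in\R}\int\varphi^2(\cdot,t)+\iint|\nabla\varphi|^2,\qquad
[H]:=\sup\Big\{\iint H|\varphi|^{2+2\kappa}\ :\ \En(\varphi)\le1\Big\}.
\]
Functions given on a smaller set are extended by zero. The quantity $[H]$ is monotone, subadditive, positively homogeneous and translation invariant. By its definition, and by inserting a fixed cutoff function, we have
\begin{equation}\label{eq:weight}
\iint H|\varphi|^{2+2\kappa}\le[H]\,\En(\varphi)^{1+\kappa}\qquad\text{and}\qquad\iint_{Q_1}H\le C(N,\kappa)[H].
\end{equation}

\begin{lemma}\label{lem:H}
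i) Let $q_1,q_2\in(1,\infty]$ satisfy $\frac2{q_1}+\frac N{q_2}\le2-N\kappa$. If $H$ vanishes outside a time interval $I$ of length at most $1$, then $[H]\le C(N,\kappa,q_1,q_2)\|H\|_{L^{q_1}(I;L^{q_2}(\R^N))}$.

ii) For $r,\theta>0$, the function $\tilde H(x,t):=r^2H(rx,\theta r^2t)$ satisfies $[\tilde H]\le r^{N\kappa}\theta^{-1}(1+\theta)^{1+\kappa}[H]$.
\end{lemma}

\begin{proof}
Let $\En(\varphi)\le1$.

i) Denote conjugate exponents by primes and set $q:=(2+2\kappa)q_2'$ and $\vartheta:=\frac N2-\frac Nq$. Then $(2+2\kappa)\vartheta=N\kappa+N/q_2\le2/q_1'$. In particular $\vartheta<1$, and \eqref{eq:GN} yields
\[
\int_I\|\varphi(\cdot,t)\|_{L^q}^{(2+2\kappa)q_1'}\,dt\le C\int_I\big(1+\|\nabla\varphi(\cdot,t)\|_{L^2}^2\big)\,dt\le2C.
\]
The claim follows from H\"older's inequality in $x$ and then in $t$.

ii) The function $\varphi^*(x,t):=\varphi\big(\frac xr,\frac t{\theta r^2}\big)$ satisfies $\En(\varphi^*)\le r^N(1+\theta)$, and $\iint\tilde H|\varphi|^{2+2\kappa}=r^{-N}\theta^{-1}\iint H|\varphi^*|^{2+2\kappa}$. Now apply \eqref{eq:weight}.
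\end{proof}

\section{An energy estimate in the unit cylinder}\label{sec3}

With a view to flattening the boundary later, we consider equations of the form
\begin{equation}\label{eq:gen}
\gamma(v)_t=\nabla\cdot(A\nabla v+F)+f
\end{equation}
in a cylinder $Q$. Here the matrix $A$, the vector $F$ and the scalar $f$ are measurable functions of $(x,t)$, and for some $\Lambda\ge1$
\begin{equation}\label{eq:struct}
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\quad|A\xi|\le\Lambda|\xi|\quad\text{for all }\xi\in\R^N,\qquad H:=|F|^2+|f|\in L^1(Q).
\end{equation}
A solution is a bounded function $v$ with $\nabla v\in L^2(Q)$ which satisfies \eqref{eq:gen} in the sense of distributions. Up to the end of Section~\ref{sec42} we work under the assumption
\begin{equation}\label{eq:A}\tag{$A$}
\begin{cases}
v:Q_1\to[0,1]\text{ solves \eqref{eq:gen} in }Q_1\text{, and \eqref{eq:struct} holds},\\
\gamma\in C^0([0,1])\cap C^1((0,1))\text{ and }\gamma'\ge1/m,
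\end{cases}
\end{equation}
and $C$ denotes constants depending only on the \emph{data} $N,\kappa,m,\Lambda$. The following lemma is the only energy estimate we need.

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:A} and let $k,\delta\in(0,1)$. Suppose that $p\in C^1([0,k])$ satisfies
\[
p(k)=0\qquad\text{and}\qquad p^2\le-p'\le\delta^{-2}.
\]
Extend $p$ by zero to $[0,1]$ and put $P(s):=\int_s^1p\gamma'$. If $\zeta\in C^\infty(\overline{Q_1};[0,1])$ vanishes near $\partial B_1\times[-1,0]$, then for a.e.\ $-1<t_1<t_2<0$,
\begin{equation}\label{eq:energy}
\begin{split}
\int_{B_1}P(v)\zeta^2\,\Big|_{t_1}^{t_2}&+\frac1{2\Lambda}\int_{t_1}^{t_2}\!\!\int_{\{v<k\}}|p'(v)|\,|\nabla v|^2\zeta^2\\
&\le C\iint_{\{v<k,\ \zeta>0\}}\Big(P(0)|\zeta_t|+|\nabla\zeta|^2+\delta^{-2}H\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Write $J:=A\nabla v+F$, and let $J_h(t)$ and $f_h(t)$ be the averages of $J$ and $f$ over $(t-h,t)$. Averaging \eqref{eq:gen} gives
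\[
\frac{\gamma(v(t))-\gamma(v(t-h))}h=\nabla\cdot J_h+f_h\qquad\text{in }B_1\times(-1+h,0).
\]
This identity contains no time derivative. For $0\le\Psi\in C_0^\infty(Q_1)$ and small $h$ we may therefore test it with $-p(v)\Psi$, which is bounded and has its spatial gradient in $L^2$. Since $p$ is nonincreasing,
\[
P(s)-P(\tilde s)\le-p(s)\big(\gamma(s)-\gamma(\tilde s)\big)\qquad\text{for all }s,\tilde s\in[0,1].
\]
Hence
\[
\iint\frac{P(v(t))-P(v(t-h))}h\,\Psi\le\iint\Big(J_h\cdot\nabla\big(p(v)\Psi\big)-f_h\,p(v)\Psi\Big).
\]
We shift the difference quotient to $\Psi$ and let $h\searrow0$. Then we take $\Psi=\zeta^2\chi(t)$, with $\chi$ approximating the indicator function of $(t_1,t_2)$. For Lebesgue points $t_1<t_2$ of $t\mapsto\int_{B_1}P(v)\zeta^2$ this yields
\[
\int_{B_1}P(v)\zeta^2\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{B_1}\Big(2P(v)\zeta\zeta_t+J\cdot\nabla\big(p(v)\zeta^2\big)-f\,p(v)\zeta^2\Big).
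\]
The integrand vanishes a.e.\ outside $\{v<k,\ \zeta>0\}$. On this set $0\le P(v)\le P(0)$ and $0\le p(v)\le|p'(v)|^{1/2}\le1/\delta$. With $V:=|p'(v)|^{1/2}|\nabla v|\zeta$, the last two terms of the integrand are thus at most
\[
-\frac{V^2}\Lambda+V\Big(\frac{|F|}\delta+2\Lambda|\nabla\zeta|\Big)+\frac{2|F||\nabla\zeta|}\delta+\frac{|f|}\delta
\le-\frac{V^2}{2\Lambda}+C\big(|\nabla\zeta|^2+\delta^{-2}H\big)
\]
by Young's inequality. This proves \eqref{eq:energy}.
\end{proof}

\section{Decay of the essential oscillation}\label{sec4}

\subsection{The first alternative}\label{sec41}

A linear $p$ shows that a solution which rarely falls below a level $\delta$ stays above $\delta/2$ in a smaller cylinder. The derivative $\gamma'$ may be unbounded here, since only one chord of $\gamma$ has to be controlled.

\begin{lemma}\label{lem:DG}
For each $\rho\in(0,\frac14]$ there is $\varpi(\rho)\in(0,1)$, depending only on $\rho$ and the data, with the following property. If \eqref{eq:A} holds, $\delta\in(0,\frac12]$ and
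\[
\gamma(\delta)-\gamma(0)\le2\delta,\qquad[H]\le\varpi(\rho)\delta^2,\qquad\big|\{v<\delta\}\cap Q_{2\rho}\big|\le\varpi(\rho),
\]
then $v\ge\delta/2$ a.e.\ in $Q_\rho$.
\end{lemma}

\begin{proof}
The weight $W:=\mathbf 1_{Q_1}+\delta^{-2}H$ satisfies $[W]\le C$, by Lemma~\ref{lem:H}\,i) with $q_1=q_2=\infty$ and the hypothesis on $H$. For $i\in\N_0$ let
\[
k_i:=\tfrac\delta2(1+2^{-i}),\qquad\rho_i:=\rho(1+2^{-i}),\qquad E_i:=\{v<k_i\}\cap Q_{\rho_i},\qquad Y_i:=\iint_{E_i}W.
\]
Choose $\zeta_i\in C^\infty(\overline{Q_1};[0,1])$ equal to $1$ in $Q_{\rho_{i+1}}$ and to $0$ in $Q_1\setminus Q_{\rho_i}$, with $|\partial_t\zeta_i|+|\nabla\zeta_i|^2\le C4^i\rho^{-2}$. Lemma~\ref{lem:energy} applies to $k=k_i$ and $p(s)=\delta^{-2}(k_i-s)_+$, for which
\[
\frac{(k_i-s)_+^2}{2m\delta^2}\le P(s)\le P(0)\le\frac{\gamma(\delta)-\gamma(0)}\delta\le2.
\]
Taking $t_1<-\frac14$ in \eqref{eq:energy}, we see that $\varphi_i:=\delta^{-1}(k_i-v)_+\zeta_i$ satisfies $\En(\varphi_i)\le C4^i\rho^{-2}Y_i$. On $E_{i+1}$ we have $\varphi_i\ge2^{-i-2}$. Hence, by \eqref{eq:weight},
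\[
Y_{i+1}\le4^{(i+2)(1+\kappa)}\iint W\varphi_i^{2+2\kappa}\le4^{(i+2)(1+\kappa)}[W]\,\En(\varphi_i)^{1+\kappa}\le D^{i+1}Y_i^{1+\kappa},
\]
where $D>1$ depends only on $\rho$ and the data. Also $Y_0\le C\varpi(\rho)$ by \eqref{eq:weight}, so a small choice of $\varpi(\rho)$ ensures $Y_0^\kappa\le D^{-1-1/\kappa}$. Induction then gives $Y_i\le D^{-i/\kappa}Y_0\to0$. Since $|\{v<\delta/2\}\cap Q_\rho|\le Y_i$ for all $i$, the claim follows.
\end{proof}

\subsection{The second alternative}\label{sec42}

Our second choice of $p$ makes $P$ comparable to a logarithm. It shows that a solution which was large on a set of substantial measure is rarely very small afterwards.

\begin{lemma}\label{lem:log}
There is $C_\star>0$, depending only on the data, with the following property. Assume \eqref{eq:A} and $\gamma'\le2$ on $(0,\frac12)$. Let $\rho\in(0,\frac18]$, $\ell\ge4$ and $\delta:=e^{-\ell}$, and suppose that $[H]\le\delta^2$. Then
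\begin{equation}\label{eq:product}
\Big|\{v\ge\tfrac12\}\cap\big(B_{1/2}\times(-\tfrac14,-4\rho^2)\big)\Big|\cdot\big|\{v<\delta\}\cap Q_{2\rho}\big|\le\frac{C_\star}{\sqrt\ell}.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:energy} with $k=\frac12-\delta$ and $p(s)=\big(\frac1{s+\delta}-2\big)_+$. From $\frac1m\le\gamma'\le2$ on $(0,\frac12)$ we obtain
\[
P(0)\le2\ell,\qquad P(\delta)\ge\frac1m\Big(\ln\frac1{4\delta}-1\Big)\ge\frac\ell{4m},\qquad (P')^2\le4p^2\le4|p'|\ \text{ on }(0,k).
\]
Put $L:=P(v)$. For time-independent $\zeta$, \eqref{eq:energy} and \eqref{eq:weight} give
\[
\int_{B_1}L\zeta^2\,\Big|_{t_1}^{t_2}+\frac1{8\Lambda}\int_{t_1}^{t_2}\!\!\int_{B_1}|\nabla L|^2\zeta^2\le C\big(1+\|\nabla\zeta\|_{L^\infty}^2\big).
\]
First take $\zeta=1$ on $B_{1/2}$ and use $0\le L\le2\ell$. Then take $\zeta\in C_0^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$. These two choices yield
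\begin{equation}\label{eq:two}
\iint_{Q_{1/2}}|\nabla L|^2\le C\ell\qquad\text{and}\qquad\int_{B_{1/4}}L(\cdot,t_2)\le\int_{B_{1/2}}L(\cdot,t_1)+C\quad\text{for a.e.\ }t_1<t_2.
\end{equation}
Let $e(t)$ be the measure of $\{x\in B_{1/2}:v(x,t)\ge\frac12\}$. Since $L(\cdot,t)$ vanishes on this set, \eqref{eq:Poin} implies
\[
e(t)\int_{B_{1/2}}L(\cdot,t)\le C\int_{B_{1/2}}|\nabla L(\cdot,t)|\qquad\text{for a.e.\ }t.
\]
We multiply the second inequality in \eqref{eq:two} by $e(t_1)$ and integrate in $t_1$. By the first inequality in \eqref{eq:two} and the Cauchy--Schwarz inequality, for a.e.\ $t_2\in(-4\rho^2,0)$,
\[
\int_{-1/4}^{-4\rho^2}e(t_1)\,dt_1\cdot\int_{B_{1/4}}L(\cdot,t_2)\le C\iint_{Q_{1/2}}|\nabla L|+C\le C\sqrt\ell.
\]
As $L\ge\ell/(4m)$ on $\{v<\delta\}$, an integration in $t_2$ proves \eqref{eq:product}.
\end{proof}

If the first alternative fails for $v$, we apply both lemmas to $1-v$.

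\begin{corollary}\label{cor:osc}
There are $\varepsilon,\rho,\eta\in(0,\frac14)$, depending only on the data, such that \eqref{eq:A}, \eqref{eq:gamma} and $[H]\le\varepsilon$ imply
\[
v\ge\eta\ \text{ a.e.\ in }Q_\rho\qquad\text{or}\qquad v\le1-\eta\ \text{ a.e.\ in }Q_\rho.
\]
\end{corollary}

\begin{proof}
Let $\varpi_0:=\varpi(\frac14)$. Choose first $\rho\in(0,\frac18]$ and then $\ell\ge4$ such that
\[
4\rho^2|B_{1/2}|\le\frac{\varpi_0}2\qquad\text{and}\qquad\frac{C_\star}{\sqrt\ell}\le\frac{\varpi_0}2\,\varpi(\rho).
\]
Set $\delta:=e^{-\ell}$, $\eta:=\delta/2$ and $\varepsilon:=\delta^2\min\{\varpi_0,\varpi(\rho)\}$.

Suppose that $|\{v<\frac12\}\cap Q_{1/2}|\le\varpi_0$. Since $\gamma(\frac12)-\gamma(0)\le1$, Lemma~\ref{lem:DG} with level $\frac12$ and radius $\frac14$ gives $v\ge\frac14\ge\eta$ a.e.\ in $Q_{1/4}\supset Q_\rho$.

Otherwise consider $z:=1-v$. It satisfies \eqref{eq:A} with $-F$, $-f$ and the nonlinearity $s\mapsto-\gamma(1-s)$, whose derivative is at most $2$ on $(0,\frac12)$ by \eqref{eq:gamma}. By the choice of $\rho$, the first factor in \eqref{eq:product} for $z$ is at least $\varpi_0/2$. Therefore $|\{z<\delta\}\cap Q_{2\rho}|\le\varpi(\rho)$, and Lemma~\ref{lem:DG} gives $z\ge\eta$ a.e.\ in $Q_\rho$.
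\end{proof}

\subsection{A single sequence of nested cylinders}\label{sec43}

We return to the nonlinearity $\beta$. By Lemma~\ref{lem:beta}, Corollary~\ref{cor:osc} is available on every subinterval of $[0,M]$ with the same constants.

\begin{lemma}\label{lem:iter}
There is $\alpha=\alpha(N,\kappa,m,\Lambda)\in(0,1)$ with the following property. Let $w:Q_R\to[0,M]$ solve
\begin{equation}\label{eq:genbeta}
\beta(w)_t=\nabla\cdot(A\nabla w+F)+f
\end{equation}
in $Q_R$, where \eqref{eq:struct} holds and $[H]\le K$. Then there is $C_0=C_0(N,\kappa,\Lambda,\Phi,M,K,R)$ such that
\[
\essosc_{Q_r}w\le C_0r^\alpha\qquad\text{for all }r\in(0,R].
\]
\end{lemma}

\begin{proof}
With $\varepsilon,\rho,\eta$ from Corollary~\ref{cor:osc}, let
\[
\lambda:=\min\Big\{\frac\rho2,\,2^{-\frac{3+\kappa}{N\kappa}}\Big\},\qquad\theta_0:=\frac{\beta(M)}M,\qquad C_1:=\frac{(1+M)(1+\theta_0)^{1+\kappa}}{M^2\theta_0}.
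\]
Fix $r_0>0$ such that $(1+\theta_0)r_0^2\le R^2$ and $C_1Kr_0^{N\kappa}\le\varepsilon$, and put $r_j:=\lambda^jr_0$ and $\omega_j:=(1-\eta)^jM$. We claim that for each $j\in\N_0$ there is $\mu_j\in[\omega_j,M]$ such that
\begin{equation}\label{eq:ind}
\mu_j-\omega_j\le w\le\mu_j\quad\text{a.e.\ in }Z_j:=B_{r_j}\times(-\theta_jr_j^2,0)\subset Q_R,\qquad\text{where }\theta_j:=\frac{\beta(\mu_j)}{\mu_j}.
\end{equation}
For $j=0$ take $\mu_0:=M$. Suppose that \eqref{eq:ind} holds for some $j$. Then
\[
v(x,t):=\frac{w(r_jx,\theta_jr_j^2t)-(\mu_j-\omega_j)}{\omega_j},\qquad(x,t)\in Q_1,
\]
satisfies \eqref{eq:A} and \eqref{eq:gamma}, with $\gamma$ given by \eqref{eq:gammadef} for $\mu=\mu_j$ and $\omega=\omega_j$. The coefficients are $A$, $r_jF/\omega_j$ and $r_j^2f/\omega_j$, evaluated at $(r_jx,\theta_jr_j^2t)$. The associated function $H_j$ thus obeys
\[
H_j(x,t)\le(1+M)\,\omega_j^{-2}r_j^2H(r_jx,\theta_jr_j^2t).
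\]
We have $\mu_j\ge\omega_j\ge2^{-j}M$, and hence $\theta_0\le\theta_j\le2^j\theta_0$, because $\beta$ is concave and increasing. Lemma~\ref{lem:H}\,ii) now gives
\[
[H_j]\le C_1Kr_0^{N\kappa}\big(2^{3+\kappa}\lambda^{N\kappa}\big)^j\le\varepsilon,
\]
so Corollary~\ref{cor:osc} applies. Set $\mu_{j+1}:=\mu_j$ if $v\ge\eta$ a.e.\ in $Q_\rho$, and $\mu_{j+1}:=\mu_j-\eta\omega_j$ otherwise. Then $\mu_{j+1}\in[\omega_{j+1},M]$ and
\[
\mu_{j+1}-\omega_{j+1}\le w\le\mu_{j+1}\qquad\text{a.e.\ in }B_{\rho r_j}\times(-\theta_j\rho^2r_j^2,0).
\]
Since $\mu_j/2\le\mu_{j+1}\le\mu_j$, we have $\theta_{j+1}\le2\theta_j$. Together with $\lambda\le\rho/2$, this shows that the last cylinder contains $Z_{j+1}$, which completes the induction.

Define $\alpha\in(0,1)$ by $\lambda^\alpha=1-\eta$ and let $c:=\min\{1,\sqrt{\theta_0}\}$. If $cr_{j+1}<r\le cr_j$, then $Q_r\subset Z_j$, and so
\[
\essosc_{Q_r}w\le\omega_j=M\lambda^{j\alpha}\le M\Big(\frac r{c\lambda r_0}\Big)^\alpha.
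\]
For $r>cr_0$ the final bound exceeds $M$ and holds trivially.
\end{proof}

\section{Interior H\"older regularity. Proof of Theorem~\ref{theo:1}}\label{sec5}

The passage from oscillation decay to a pointwise estimate is standard.

\begin{lemma}\label{lem:holder}
Let $U\subset\R^{N+1}$ be open. Suppose that $w$ satisfies the hypotheses of Lemma~\ref{lem:iter} in $(x_0,t_0)+Q_R$ for every $(x_0,t_0)\in U$, with the same $\Lambda$, $K$ and $R$. Then $w$ agrees a.e.\ in $U$ with a function satisfying \eqref{eq:holder} on $\overline U$, with $\alpha$ from Lemma~\ref{lem:iter} and $C=2\max\{C_0,MR^{-\alpha}\}$.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)$ and $(x_1,t_1)$ be distinct Lebesgue points of $w$ in $U$ with $t_1\le t_0$, and put $d:=|x_0-x_1|+|t_0-t_1|^{1/2}$. If $2d>R$, then \eqref{eq:holder} follows from $0\le w\le M$. Otherwise note that, for small $h>0$, we have $(x_0,t_0+h)\in U$ and both points lie in the open cylinder $(x_0,t_0+h)+Q_{2d}$. The two values of $w$ then differ by at most $C_0(2d)^\alpha$. So \eqref{eq:holder} holds on the Lebesgue set, from which $w$ extends continuously to $\overline U$.
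\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
Equation \eqref{eq:main} is \eqref{eq:genbeta} with $A$ the identity matrix, $F=au$ and $f=b(\cdot,\cdot,u)$. Thus $\Lambda=1$ and
\[
H\le\beta(M)^2|a|^2+\hat b\in L^{q_1}\big((0,T);L^{q_2}(\Omega)\big).
\]
Given $\Sigma$, choose $R\in(0,1]$ so small that $\Sigma\subset\overline U$, where $U:=\{x\in\Omega:\dist(x,\partial\Omega)>R\}\times(R^2,T)$. The cylinders $(x_0,t_0)+Q_R$ with $(x_0,t_0)\in U$ are compactly contained in $\Omega\times(0,T)$, and Lemma~\ref{lem:H}\,i) bounds $[H]$ on them uniformly. Lemma~\ref{lem:holder} therefore gives \eqref{eq:holder} on $\Sigma$. The continuous representatives obtained for different $R$ agree where both are defined.
\end{proof}

\section{Extension across the boundary. Proof of Theorem~\ref{theo:2}}\label{sec6}

Let $w$ be as in Theorem~\ref{theo:2}. In this section, constants may depend on the quantities listed there for $C$. Testing \eqref{eq:weakbc} with $\zeta(x)(1-t/h)_+$, $\zeta\in C_0^\infty(\Omega)$, shows that $\frac1h\int_0^hu\,dt\to\beta(w_0)$ in distributions as $h\searrow0$. In particular, $w_0\le M$.

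\subsection{Reflection at the lateral boundary}

We flatten the boundary, absorb the boundary flux into $F$ and $f$, and reflect.

\begin{lemma}\label{lem:reflect}
For each $x_0\in\overline\Omega$ there are $R\in(0,1]$ and a bi-Lipschitz map $X:\R^N\to\R^N$ with $X(0)=x_0$, depending only on $\Omega$ and $x_0$, with the following property. The functions $w(X(y),t)$ and $w_0(X(y))$ extend from $y\in B_{2R}\cap X^{-1}(\Omega)$ to $[0,M]$-valued functions $\tilde w\in L^2\big((0,T);W^{1,2}(B_{2R})\big)$ and $\tilde w_0\in C^{\alpha_0}(\overline{B_{2R}})$ such that
\begin{equation}\label{eq:local}
\int_0^T\!\!\int_{B_{2R}}\Big((A\nabla\tilde w+F)\cdot\nabla\Psi-\beta(\tilde w)\Psi_t-f\Psi\Big)=\int_{B_{2R}}\beta(\tilde w_0)\Psi(\cdot,0)
\end{equation}
for all $\Psi\in C_0^\infty\big(B_{2R}\times(-1,T)\big)$. Here \eqref{eq:struct} holds with $\Lambda$ depending only on the Lipschitz constant of $\partial\Omega$, and
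\[
\|H\|_{L^{q_1}((0,T);L^{q_2}(B_{2R}))}+\|\tilde w_0\|_{C^{\alpha_0}(\overline{B_{2R}})}\le C.
\]
\end{lemma}

\begin{proof}
For $x_0\in\Omega$ take a translation and a small $R$. Now let $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and $\Omega$ coincides near $0$ with $\{x_N>\psi(x')\}$, where $\psi:\R^{N-1}\to\R$ is Lipschitz and $\psi(0)=0$. The map $X(y):=(y',y_N+\psi(y'))$ has Jacobian determinant $1$, and for small $R$ we have $B_{2R}\cap X^{-1}(\Omega)=B^+:=B_{2R}\cap\{y_N>0\}$. Test \eqref{eq:weakbc} with $\Psi(X^{-1}(x),t)$ and express all functions in the variable $y$. This gives \eqref{eq:local} with $B^+$ in place of $B_{2R}$, with
\[
A=(DX)^{-1}(DX)^{-\top},\qquad F=(DX)^{-1}au,\qquad f=b(\cdot,\cdot,u),
\]
and with the additional term $\int_0^T\!\int_{\{y_N=0\}}j\,\Gamma\,\Psi$ on the right. Here $j(y'):=(1+|\nabla\psi(y')|^2)^{1/2}$, and $\Gamma(y',t)$ is the value of $g(\cdot,\cdot,u)$ at $(X(y',0),t)$.

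Define $G(y,t):=j(y')\Gamma(y',t)$ on $B^+\times(0,T)$. Then $|G|\le C$ and $\partial_{y_N}G=0$, and integration along vertical segments gives
\begin{equation}\label{eq:flux}
\int_0^T\!\!\int_{\{y_N=0\}}j\,\Gamma\,\Psi=-\int_0^T\!\!\int_{B^+}\big(G\,\partial_{y_N}\Psi+\Psi\,\partial_{y_N}G\big).
\end{equation}
If \eqref{eq:g} holds and a bound in terms of $g_0$ is wanted, we use instead
\[
G:=j\sgn(\Gamma)\big(|\Gamma|-I\big)_+,\qquad I(y,t):=\sqrt N\int_0^{y_N}g_0^2(y',s,t)\,ds.
\]
This function also equals $j\Gamma$ at $y_N=0$, so \eqref{eq:flux} remains true. Integrating $\partial_{y_N}\hat g$ along vertical segments shows that $|g(y',0,t,\xi)|\le Mg_0(y,t)+I(y,t)$ for a.e.\ $(y,t)$. This holds first for all rational $\xi\in[0,\beta(M)]$ and then, by continuity of $g$, for all $\xi$ in this interval. Hence $|G|\le jMg_0$ and $|\partial_{y_N}G|\le j\sqrt Ng_0^2$.

With either choice, replacing $F$ by $F+Ge_N$ and $f$ by $f-\partial_{y_N}G$ removes the boundary term, and $H$ has the asserted bound on $B^+$. Finally, let $S:=\operatorname{diag}(1,\dots,1,-1)$. Extend $\tilde w$, $\tilde w_0$ and $f$ evenly in $y_N$, and for $y_N<0$ put
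\[
F(y,t):=SF(Sy,t),\qquad A(y):=SA(Sy)S.
\]
The identity on $B^+$ for the test function $\Psi(y,t)+\Psi(Sy,t)$ is then exactly \eqref{eq:local}.
\end{proof}

\subsection{Continuation to negative times}

For $t<0$ we are free to choose $F$. We run the heat flow from the initial datum in reversed time and let $F$ absorb the error.

\begin{lemma}\label{lem:past}
Let $\sigma:=\alpha_0/m\in(0,1)$. The functions $\tilde w,A,F,f$ from Lemma~\ref{lem:reflect} extend to $B_{2R}\times(-1,T)$ in such a way that $\tilde w$ is a $[0,M]$-valued solution of \eqref{eq:genbeta}, \eqref{eq:struct} holds with the same $\Lambda$, and $H\le C|t|^{\sigma-1}$ for $t<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:beta}, $u_0:=\beta(\tilde w_0)$ is H\"older continuous with exponent $\sigma$. Extend it to $\R^N$ by composing with the nearest point projection onto $\overline{B_{2R}}$. With $\mathcal G$ denoting the heat kernel, put
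\[
\tilde u(\cdot,t):=\mathcal G(\cdot,|t|)*u_0\qquad\text{and}\qquad\tilde w:=\Phi(\tilde u)\qquad\text{for }t<0.
\]
Then $0\le\tilde u\le\beta(M)$, $\tilde u_t=-\Delta\tilde u$, and
\[
|\nabla\tilde u(y,t)|\le\int_{\R^N}|\nabla\mathcal G(z,|t|)|\,|u_0(y-z)-u_0(y)|\,dz\le C|t|^{\frac{\sigma-1}2}.
\]
Since $\Phi$ is Lipschitz on $[0,\beta(M)]$, the gradient $\nabla\tilde w$ obeys a bound of the same form, and is in particular square integrable. For $t<0$ let $A$ be the identity matrix, $F:=-\nabla\tilde u-\nabla\tilde w$ and $f:=0$. Then $H\le C|t|^{\sigma-1}$. As $\tilde u(\cdot,t)\to u_0$ uniformly for $t\nearrow0$, integration by parts gives
\[
\int_{-1}^0\int_{B_{2R}}\Big((A\nabla\tilde w+F)\cdot\nabla\Psi-\beta(\tilde w)\Psi_t\Big)=-\int_{B_{2R}}\beta(\tilde w_0)\Psi(\cdot,0)
\]
for all $\Psi\in C_0^\infty\big(B_{2R}\times(-1,T)\big)$. Adding this to \eqref{eq:local} proves the lemma.
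\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
Fix $x_0\in\overline\Omega$ and take $X$, $R$ and $\tilde w$ from Lemmas~\ref{lem:reflect} and~\ref{lem:past}. Lemmas~\ref{lem:H} and~\ref{lem:holder} hold for every value of $\kappa\in(0,\frac2N)$, and we use them with $\tilde\kappa:=\min\{\kappa,\sigma/N\}$.

The part of $H$ with $t>0$ is bounded in the mixed norm with exponents $(q_1,q_2)$. The part with $t<0$ is bounded in the mixed norm with exponents $\big(\frac2{2-\sigma},\infty\big)$, because $\frac{2(1-\sigma)}{2-\sigma}<1$. Both pairs satisfy the condition of Lemma~\ref{lem:H}\,i) for $\tilde\kappa$. By subadditivity, $[H]$ is therefore bounded uniformly on the cylinders
\[
(y_0,t_0)+Q_R\subset B_{2R}\times(-1,T),\qquad(y_0,t_0)\in U:=B_R\times(0,T).
\]
Lemma~\ref{lem:holder} yields \eqref{eq:holder} for $\tilde w$ on $\overline{B_R}\times[0,T]$, with $\alpha=\alpha(N,\tilde\kappa,m,\Lambda)$. Since $X$ is bi-Lipschitz, \eqref{eq:holder} holds for a representative of $w$ on $\big(X(B_R)\cap\overline\Omega\big)\times[0,T]$.

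Finitely many of the open sets $X(B_R)$ cover $\overline\Omega$, and the continuous representatives agree on overlaps. This proves \eqref{eq:holder} for all pairs of points whose spatial distance is less than a Lebesgue number of the cover. For the remaining pairs it follows from $0\le w\le M$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AL} H.~W.~Alt and S.~Luckhaus. \emph{Quasilinear elliptic-parabolic differential equations}. Math. Z., \textbf{183} (1983), 311--341.

\bibitem{Black} T.~Black. \emph{Refining H\"older regularity theory in degenerate drift-diffusion equations}. arXiv:2410.03307.

\bibitem{Black26} T.~Black. \emph{Avoidance of caldera-type dead cores in a chemotaxis system with degenerate diffusion and compactly supported initial population density}. arXiv:2608.16703.

\bibitem{DG} E.~De~Giorgi. \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}. Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat., \textbf{3} (1957), 25--43.

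\bibitem{dPQR} A.~de~Pablo, F.~Quir\'os and A.~Rodr\'iguez. \emph{Nonlocal filtration equations with rough kernels}. arXiv:1509.09143.

\bibitem{DF} E.~DiBenedetto and A.~Friedman. \emph{H\"older estimates for nonlinear degenerate parabolic systems}. J. Reine Angew. Math., \textbf{357} (1985), 1--22.

\bibitem{Guerand} J.~Guerand. \emph{Quantitative regularity for parabolic De Giorgi classes}. Preprint (2019).

\bibitem{GI} J.~Guerand and C.~Imbert. \emph{Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations}. arXiv:2102.04105.

\bibitem{Hassan} Z.~Hassan. \emph{Global existence of weak solutions to chemotaxis models with porous medium diffusion, linear production, and logistic source on $\R^N$}. arXiv:2608.18416.

\bibitem{HM} V.~Hissink~Muller. \emph{Interior H\"older continuity for singular-degenerate porous medium type equations with an application to a biofilm model}. J. Evol. Equ., \textbf{22} (2022), 92.

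\bibitem{HZ} S.~Hwang and Y.~P.~Zhang. \emph{Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts}. Nonlinear Anal., \textbf{211} (2021), 112413.

\bibitem{KZ} I.~Kim and Y.~P.~Zhang. \emph{Regularity properties of degenerate diffusion equations with drifts}. arXiv:1711.11143.

\bibitem{Kruzhkov} S.~N.~Kruzhkov. \emph{A priori bounds and some properties of solutions of elliptic and parabolic equations}. Mat. Sb. (N.S.), \textbf{65 (107)} (1964), 522--570.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva. \emph{Linear and quasilinear equations of parabolic type}. American Mathematical Society, 1968.

\bibitem{Liao} N.~Liao. \emph{A unified approach to the H\"older regularity of solutions to degenerate and singular parabolic equations}. J. Differential Equations, \textbf{268} (2020), 5704--5750.

\bibitem{Mizuno} M.~Mizuno. \emph{H\"older estimates for solutions of the Cauchy problem for the porous medium equation with external forces}. arXiv:1205.5447.

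\bibitem{Moser} J.~Moser. \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}. Comm. Pure Appl. Math., \textbf{13} (1960), 457--468.

\bibitem{Nash} J.~Nash. \emph{Continuity of solutions of parabolic and elliptic equations}. Amer. J. Math., \textbf{80} (1958), 931--954.

\bibitem{PV} M.~M.~Porzio and V.~Vespri. \emph{H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations}. J. Differential Equations, \textbf{103} (1993), 146--178.

\end{thebibliography}
\end{document}
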